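# THE RETRIEVAL PHASE OF THE HOPFIELD MODEL: THE OPTIMAL CONSTANT

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\alpha$ be the number of patterns per neuron and $m^*(\beta)$ the Curie–Weiss magnetization. Bovier and Gayrard proved that the Gibbs measure of the Hopfield model condenses on single patterns when $\sqrt\alpha\le\gamma\,(m^*(\beta))^2$, with $\gamma$ of order $10^{-4}$. We find the best constant in this condition, an explicit number $\gamma_*\approx0.1284$. We show that 1) if $\sqrt\alpha\le\gamma_*(m^*(\beta))^2$, then exactly one overlap is macroscopic, for every $\beta>1$, while 2) if $\sqrt\alpha=\gamma(m^*(\beta))^2$ with $\gamma>\gamma_*$, then all overlaps vanish for $\beta$ near one. This proves the asymptotic form $T\simeq1-2.6\sqrt\alpha$ of the transition line predicted by Amit, Gutfreund and Sompolinsky. We also show that the equilibrium overlap cannot vanish continuously, and that at low temperatures retrieval persists up to $\alpha=0.055$, beyond the replica symmetric threshold.

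## 1. Introduction

The replica analysis of the Hopfield model [AGS] predicts a first order line in the plane of load and temperature. Below this line the Gibbs measure is carried by states correlated with one stored pattern. The line leaves the critical point as $T\simeq1-2.6\sqrt\alpha$ and, in the replica symmetric approximation, reaches $T=0$ at $\alpha\approx0.052$. The existence of such a phase for small $\alpha>0$ was proved in [BGP]. Bovier and Gayrard [BG] obtained a region of the right shape, $\sqrt\alpha\le\gamma_a(m^*(\beta))^2$, with $\gamma_a$ of order $10^{-4}$. Talagrand [T2] obtained related estimates with unspecified constants.

The free energy has recently been determined. A formula for Gaussian patterns was announced in [CCM]. For Bernoulli patterns, the existence of the limit was proved in [BD], and a Parisi type formula by Ali, Boursier, Chen, Ho, Issa and Mourrat [A+]. The last paper shows that the Bernoulli and Gaussian free energies differ when $\alpha<(\pi-2)^2/8\pi\approx0.05185$ and $\beta$ is large. Its authors expect, but do not prove, that such a difference means retrieval, that at most one pattern condenses, that the transition has slope $2.6$, and that their bound is not sharp. The formula is studied numerically in [AF].

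The purpose of this paper is to determine the largest constant for which the condition of [BG] implies retrieval. The four expectations just listed are confirmed along the way.

We first fix the notation. Let $\xi_i^\mu$, $i\le N$, $\mu\le M$, be independent symmetric $\pm1$ variables, with $M/N\to\alpha>0$. For $\sigma\in\{-1,1\}^N$ put

$$m_N^\mu(\sigma)=\frac1N\sum_i\xi_i^\mu\sigma_i,\qquad Z_{N,\beta}=\mathbb E_\sigma\, e^{\frac{\beta N}2\|m_N(\sigma)\|_2^2},\tag{1.1}$$

where $\mathbb E_\sigma$ is the uniform average. Let $\mathcal Q_{N,\beta}$ be the law of $m_N(\sigma)\in\mathbb R^M$ under the Gibbs measure. We write $m^*=m^*(\beta)$ for the largest solution of $m=\tanh\beta m$, and $e^\mu$ for the unit vectors.

Let $G$ be an $N\times M$ standard Gaussian matrix and $A=GG^t/N$. By [A+] the limit

$$F^G(h)=\lim_{N\uparrow\infty}\frac1N\mathbb E\ln\mathbb E_\sigma\, e^{\frac\beta2(\sigma,A\sigma)+h\sum_i\sigma_i}\tag{1.2}$$

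exists. We set

$$f(m)=F^G(\beta m)-\tfrac\beta2m^2,\qquad F=\max f,\qquad\mathcal M=\{m\ge0:f(m)=F\}.\tag{1.3}$$

By Theorem 3 below, $\mathcal M$ contains all equilibrium values of the largest overlap. The constant we are after is

$$\gamma_*=\frac1{3\tau_*}\approx0.1284,\qquad\tau_*=\min_{d>1}\frac{d\,(d^2+2+4\ln d)}{4(d-1)^2}\approx2.596.\tag{1.4}$$

**Theorem 1:** *Let $\beta>1$ and $\sqrt\alpha\le\gamma_*(m^*)^2$. Then $\mathcal M\subset(m^*/\sqrt3,\,m^*]$. Consequently, for every $\epsilon>0$, almost surely for all large $N$, outside a set of exponentially small Gibbs measure there is an index $\mu$ with*

$$\frac{m^*}{\sqrt3}<|m_N^\mu(\sigma)|\le m^*+\epsilon,\qquad\max_{\nu\ne\mu}|m_N^\nu(\sigma)|\le\epsilon.\tag{1.5}$$

**Theorem 2:** *For every $\tau<\tau_*$ there is $\alpha_0>0$ such that $\mathcal M=\{0\}$ whenever $\alpha\le\alpha_0$ and $\beta\le1+\tau\sqrt\alpha$. In this region, for every $\epsilon>0$, the Gibbs measure of $\{\max_\mu|m_N^\mu|>\epsilon\}$ is almost surely exponentially small.*

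Since $(m^*)^2\sim3(\beta-1)$ as $\beta\downarrow1$, Theorem 2 shows that no constant larger than $\gamma_*$ is admissible, either in Theorem 1 or in Theorem 3 of [BG]. Together, the two theorems locate the transition at $\beta=1+(\tau_*+o(1))\sqrt\alpha$.

The statements about the Gibbs measure follow from the next result. Let $K_\epsilon^\mu$ be the set of $z\in\mathbb R^M$ such that $\|z-me^\mu\|_\infty\le\epsilon$ for some $m$ with $|m|\in\mathcal M$, and let $K_\epsilon=\bigcup_\mu K_\epsilon^\mu$.

**Theorem 3:** *For all $\alpha,\beta,\epsilon>0$ there is $c_0>0$ such that, almost surely,*

$$\mathcal Q_{N,\beta}(K_\epsilon^c)\le e^{-c_0N}\ \text{ for all large }N,\qquad\lim_{N\uparrow\infty}\min_\mu\frac1N\ln\mathcal Q_{N,\beta}(K_\epsilon^\mu)=0.\tag{1.6}$$

*If $\alpha<1$, every non-zero $m\in\mathcal M$ satisfies*

$$\frac{9\sqrt\alpha}{5\beta^3(1+\sqrt\alpha)}\le m^2\le(m^*)^2.\tag{1.7}$$

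**Theorem 4:** *If $\alpha\le0.055$ and $\beta\ge10^4$, then $0\notin\mathcal M$, so that exactly one overlap is macroscopic.*

**Remark:** Theorem 1 increases the load covered by [BG] by a factor of order $10^6$. Our neighbourhoods are arbitrarily small in the sup-norm, whereas [BG] uses Euclidean balls of radius proportional to $\sqrt\alpha/m^*$. We do not estimate the Euclidean norm of the microscopic overlaps. We also bypass the minima of the Hubbard–Stratonovich function, through which [BG] reaches the Gibbs measure, and we say nothing about metastable states. We do not prove that the phase boundary is a single curve. For comparison with Theorem 4, the numerical zero temperature threshold in [AF] is $0.0566$.

The paper is organized as follows. Section 2 states what we use from [A+] and collects some elementary facts. Section 3 proves explicit upper and lower bounds on $F$ which agree to leading order at the critical point. Section 4 is the central part: we compare these bounds at all temperatures and locate $\mathcal M$. Section 5 passes to the Gibbs measures, and an appendix proves a strict concavity estimate needed there. The numerical inequalities in the proofs involve only elementary functions and one Gaussian probability, evaluated at stated points.

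## 2. The model with Gaussian patterns

Throughout, we write

$$s=\sqrt\alpha,\qquad u=(m^*)^2,\qquad\omega(x)=x-1-\ln x,\qquad I(\sqrt q)=\frac12\sum_{j\ge1}\frac{q^j}{j(2j-1)}.$$

Thus $I$ is the Legendre transform of $\ln\cosh$.

For $h\in\mathbb R^n$, define $F^G(h)$ by (1.2) with the field $\sum_{\nu\le n}h_\nu\xi_i^\nu$ at site $i$. For $n=1$ this agrees with (1.2) by a gauge transformation. For $a>0$ and a probability measure $\zeta$ with compact support in $[0,1)$, let $\phi_{a,\zeta}$ solve

$$-\partial_t\phi=a\left(\partial_x^2\phi+\zeta([0,t])(\partial_x\phi)^2\right),\qquad\phi(1,x)=\ln\cosh x.\tag{2.1}$$

Put $\mathcal E(\zeta)=\frac12\int_0^1\big[(\int_x^1\zeta([0,t])dt)^{-1}-(1-x)^{-1}\big]dx$.

**Theorem 2.1:** ([A+], Theorems 1.1 and 1.3, Proposition 1.2, Corollary 1.5) *For each $n$ the limit $F^G(h)$ exists, locally uniformly in $h$. With $a=\alpha\beta r^2/2$,*

$$F^G(h)=\sup_{r>0}\inf_\zeta\Big\{\alpha\Big(\ln r-\frac{r^2-1}2\Big)+\mathbb E\,\phi_{a,\zeta}\Big(0,\sum_{\nu\le n}h_\nu\xi_1^\nu\Big)+\alpha\,\mathcal E(\zeta)\Big\}.\tag{2.2}$$

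*Moreover $\frac1N\ln Z_{N,\beta}\to F$ almost surely.*

Formula (2.2) is used only to rule out mixtures of patterns. The constant $\gamma_*$ comes from the rotation invariance of $A$.

Recall that $\|A\|\to(1+s)^2$ [Ge], with exponentially small upper tails. The logarithms of the partition functions built from $A$ are $O(N(1+\|A\|))$, so we may always assume that $\|A\|$ is close to its limit. For $0<\chi<1/(1+s)$ we put

$$y=\frac{s\chi}{1-\chi}\in(0,1),\qquad k=sy,\qquad\theta=\frac\chi{1+k},\qquad\Gamma=(1-\theta A)^{-1}.\tag{2.3}$$

**Lemma 2.2:** *We have $\theta(1+s)^2<1$ and, in probability,*

$$\tfrac1N\operatorname{tr}\Gamma\to1+k,\qquad\tfrac1N\operatorname{tr}\Gamma^2\to\frac{(1+k)^2}{1-y^2},\qquad\tfrac1N\ln\det\Gamma\to\ln(1+k)-k-s^2\ln(1-\chi).$$

*For $j=1,2$, the quantity $\frac1N(\mathbf1,\Gamma^j\mathbf1)$ has the same limit as $\frac1N\operatorname{tr}\Gamma^j$, where $\mathbf1=(1,\dots,1)$.*

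**Proof:** The Stieltjes transform of the Marchenko–Pastur law [MP] takes the value $\chi$ at the point $1/\chi+\alpha/(1-\chi)=1/\theta$. This point decreases from $\infty$ to $(1+s)^2$ as $\chi$ increases. This gives the first limit, and the next two follow by differentiating and integrating in $\theta$. The last statement follows from rotation invariance. ◊

Next we consider the partition functions at fixed magnetization,

$$Y_{N,\beta}(m)=\mathbb E_\sigma\, e^{\frac\beta2(\sigma,A\sigma)}\,1_{\{\sum_i\sigma_i=Nm\}}.$$

**Lemma 2.3:** *Let $m\in\mathcal M$. Then $m\le m^*$, and along a subsequence there are $m_N\to m$ with*

$$F=\tfrac\beta2m^2+\lim\tfrac1N\mathbb E\ln Y_{N,\beta}(m_N).$$

**Proof:** In the field $h\ge0$ the Gibbs mean of $\sigma_1$ is $\tanh(h+X)$. Here $X$ is symmetric, as one sees by changing the sign of the first row of $G$. Since $\tanh(h+x)+\tanh(h-x)\le2\tanh h$, the function $F^G(h)-\ln\cosh h$ is non-increasing on $[0,\infty)$. Hence $f$ is strictly decreasing on $[m^*,\infty)$, and $m\le m^*$.

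By Gaussian concentration, the $N+1$ variables $\frac1N\ln Y_{N,\beta}(\cdot)$ are simultaneously close to their means. Let $m_N$ index the dominant term in the field $\beta m$. Pass to a subsequence along which $m_N\to m'$ and $\frac1N\mathbb E\ln Y_{N,\beta}(m_N)\to l$. Then $F=\beta mm'-\frac\beta2m^2+l$, and

$$f(m')\ge\tfrac\beta2m'^2+l=F+\tfrac\beta2(m-m')^2.$$

Thus $m'=m$. ◊

## 3. Upper and lower bounds on the free energy

### 3.1. The upper bound

We compare the Ising spins on a slice with spherical spins on a band. Averaging over rotations is a known device for orthogonally invariant models (see [BS]), and integrals over bands appear in the TAP approach to spherical models (see [BK]). Define

$$U_\beta(q,\chi)=\beta q-2I(\sqrt q)+\omega\Big(\frac{\beta(1-q)}\chi\Big)+s^2\Big[\frac{\beta-\chi}{1-\chi}-\ln(1-\chi)\Big],\tag{3.1}$$

$$e(q)=q+\Big(\sqrt{2/\pi}\,\big(1-\tfrac\pi4q\big)+s\Big)^2.$$

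**Proposition 3.1:** *Let $m\in\mathcal M$ and $q=m^2$. For $0<\chi\le1/(1+s)$ and $0<\beta_0\le\beta$,*

$$2F\le U_{\beta_0}(q,\chi)+(\beta-\beta_0)\,e(q).\tag{3.2}$$

**Proof:** Take $m_N$ from Lemma 2.3, and note that $q<1$. By continuity we may assume $\chi<1/(1+s)$.

We begin with $\beta_0=\beta$. The law of $A$ is invariant under the rotations that fix $\mathbf1$. Jensen's inequality for the average over these rotations gives

$$\mathbb E\ln Y_{N,\beta}(m_N)\le-NI(m_N)+\mathbb E\ln J.$$

Here $J$ is the mean of $e^{\frac\beta2(x,Ax)}$ over the sphere $\{\|x\|_2^2=N,\ (x,\mathbf1)=Nm_N\}$.

Put $\lambda=\beta/\theta$. On this sphere $\beta(x,Ax)=\lambda N-\lambda(x,\Gamma^{-1}x)$. Thicken the sphere, inside its hyperplane, to the shell $N\le\|x\|_2^2\le N+1$. This changes the exponent by $O(1)$, and the shell has volume $(2\pi e(1-q))^{N/2}e^{o(N)}$. Extending the integral to the whole hyperplane, we obtain

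$$\frac2N\ln J\le\lambda-\ln\lambda+\frac1N\ln\det\Gamma-\frac{\lambda qN}{(\mathbf1,\Gamma\mathbf1)}-1-\ln(1-q)+o(1).$$

Now $\lambda=\beta(1+k)/\chi$, and Lemma 2.2 yields (3.2) for $\beta_0=\beta$.

For $\beta_0<\beta$ we apply this estimate at $\beta_0$ and bound the remaining factor by its maximum over the slice. Let $g$ be a standard Gaussian vector in $\mathbb R^N$. By the Sudakov–Fernique inequality [LT], for every real $t$,

$$\frac1N\mathbb E\max_{\text{slice}}\|G^t\sigma\|_2\le\frac1N\mathbb E\max_{\text{slice}}(g,\sigma)+s+o(1)\le\mathbb E|g_1+t|-tm+s+o(1).$$

We use $\mathbb E|g_1+t|\le\sqrt{2/\pi}\,(1+t^2/2)$ and choose $t=m\sqrt{\pi/2}$. Since the maximum is concentrated, this gives the term $e(q)$. ◊

At the largest admissible $\chi$, the bound becomes

$$U_\beta\Big(q,\frac1{1+s}\Big)=\Sigma(s)-\beta sq+\psi(q),\tag{3.3}$$

where

$$\Sigma(s)=\omega(\beta)+(\beta-1)(2s+s^2)+s+s^2-\ln(1+s)+s^2\ln(1+1/s),\tag{3.4}$$

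$$\psi(q)=-\ln(1-q)-2I(\sqrt q)=\sum_{j\ge2}\frac{2(j-1)}{j(2j-1)}q^j\le\frac{q^2}{3(1-q)}.\tag{3.5}$$

We will also need

$$\Sigma'(s)=2(\beta-1)+2\beta s+2s\ln(1+1/s).\tag{3.6}$$

### 3.2. The lower bound

Let

$$c(\beta)=\max_m\,(2\ln\cosh\beta m-\beta m^2)=-\ln(1-u)-\beta u,\qquad\text{so that}\quad c'(\beta)=u.$$

Jensen's inequality gives $F^G(h)\ge\ln\cosh h+\beta\alpha/2$, and hence

$$2F\ge c(\beta)+\beta s^2.\tag{3.7}$$

This is not accurate enough near $\beta=1$. There we use a Gaussian trial measure adapted to the spectrum of $A$.

**Proposition 3.2:** *Let $P>0$ and $0<\chi\le1/(1+s)$, and define $y,k$ by (2.3). Let $H$ be Gaussian with*

$$(\mathbb EH)^2=P(1-y^2),\qquad\mathbb EH^2=P+\beta(s^2+k)(1+k).$$

*Then*

$$2F\ge2\,\mathbb E\ln\cosh H-\frac P{\beta(1+k)^2}-2k+\ln(1+k)-s^2\ln(1-\chi).\tag{3.8}$$

**Proof:** Again we may assume $y<1$. Put $h=\sqrt{P(1-y^2)}/(1+k)$ and $X=G/\sqrt N$. The partition function in (1.2) is the mean of $\prod_i\cosh H_i$, where $\mathbf H=h\mathbf1+\sqrt\beta Xz$ and $z$ is standard Gaussian in $\mathbb R^M$. We apply the Gibbs variational principle, with the trial law for $z$ that is Gaussian with mean $\bar z=h\theta\beta^{-1/2}X^t\Gamma\mathbf1$ and covariance $(1-\theta X^tX)^{-1}$.

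Under this law, $\mathbf H$ has mean $h\Gamma\mathbf1$ and covariance $\beta(\Gamma-1)/\theta$. By Lemma 2.2,

$$\tfrac1N(\mathbf H,\mathbf1)\to\sqrt{P(1-y^2)},\qquad\tfrac1N\|\mathbf H\|_2^2\to P+\beta k/\theta=\mathbb EH^2.$$

Averaged over $G$, the law of $\mathbf H$ is invariant under the rotations that fix $\mathbf1$. Hence $H_1$ converges in law to $H$, with bounded second moment, and $\frac1N\sum_i\mathbb E\ln\cosh H_i\to\mathbb E\ln\cosh H$.

Twice the relative entropy of the trial law equals

$$\|\bar z\|_2^2+\operatorname{tr}(\Gamma-1)-\ln\det\Gamma,\qquad\text{with}\quad\|\bar z\|_2^2=\frac{h^2\theta}\beta(\mathbf1,(\Gamma^2-\Gamma)\mathbf1).$$

Since $\chi(k+y^2)=y^2$, Lemma 2.2 gives $\|\bar z\|_2^2/N\to h^2y^2/(\beta(1-y^2))$. Adding the cost $h^2/\beta$ from (1.3) produces the term $P/(\beta(1+k)^2)$. The trace and the determinant produce the last three terms of (3.8). ◊

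The next lemma replaces the expectation in (3.8) by a polynomial.

**Lemma 3.3:** *For $\beta>1$, $x\in\mathbb R$ and $\hat x=x/(\beta m^*)$,*

$$2\ln\cosh x\ge x^2/\beta+c(\beta)\,(2\hat x^2-\hat x^4).$$

**Proof:** By the product formula, $\cosh\sqrt t=\prod_j(1+t/t_j)$ with $t_j>0$. Each function $t^{-1}\ln(1+t/t_j)=\int_0^1(t_j+rt)^{-1}dr$ is convex. Hence $2t^{-1}\ln\cosh\sqrt t$ lies above its tangent at $t_0=\beta^2u$. Its value there is $1/\beta+c/t_0$, and its slope is $-c/t_0^2$. ◊

### 3.3. Exclusion of small overlaps

Explicit bounds cannot distinguish a very small overlap from zero. For this we compare $F^G(h)$ with the exact value $F^G(0)$. The idea is that a weak Gaussian field acts like a subcritical spike in a Wishart matrix, which cannot be detected [OMH].

**Proposition 3.4:** *For $\alpha<1$ and all $h\in\mathbb R$,*

$$F^G(h)\le F^G(0)+\frac{h^2}{2\beta(1+s)}+\frac5{18}h^4.$$

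**Proof:** As a function of the field $x$ at one site, the logarithm of the partition function is $\ln\cosh(x+b)$ plus a constant. Its fourth derivative lies in $[-2,\frac23]$. Replace the fields $h\xi_i^1$ one at a time by $hg_i$, with $g_i$ standard Gaussian. By Taylor's formula this lowers the free energy by at most $\frac{h^4}{24}(\frac23+6)=\frac5{18}h^4$.

Fix $0<t<s$. Then

$$h\,(g,\sigma)\le\frac{Nh^2}{2\beta(1+t)}+\frac{\beta(1+t)}{2N}(g,\sigma)^2.$$

So it suffices to show that the zero field free energy $p_N$ with pattern matrix $(G,\sqrt{1+t}\,g)$ converges in mean to $F^G(0)$.

The function $p_N$ is invariant under rotations of the pattern space $\mathbb R^{M+1}$. We may therefore give the rows the covariance $1+t\,vv^t$, where $v$ is one uniform random unit vector. Let $\mathcal L$ be the density of this law with respect to the standard Gaussian law, whose expectation we denote by $\mathbb E_0$. With $v'$ an independent copy of $v$, a Gaussian integration gives

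$$\mathbb E_0\mathcal L^2=\mathbb E\,(1-t^2(v,v')^2)^{-N/2}\le C\sqrt M\int_{-1}^1\Big(\frac{(1-x^2)^{(M-2)/N}}{1-t^2x^2}\Big)^{N/2}dx\le2C\sqrt M.$$

The last step is Bernoulli's inequality, valid once $t^2\le(M-2)/N\le1$. The Gaussian Poincaré inequality gives $\operatorname{Var}_0p_N=O(1/N)$. Thus $\mathbb E_0\,\mathcal L\,|p_N-\mathbb E_0p_N|=O(N^{-1/4})$. Finally let $t\uparrow s$. ◊

If $0\ne m\in\mathcal M$, then $f(m)\ge f(0)$, and Proposition 3.4 gives $\frac5{18}\beta^2m^2\ge s/(2\beta(1+s))$. Together with Lemma 2.3, this proves (1.7).

## 4. Location of the maximizers

### 4.1. The constants

Let $d$ be a minimizer in (1.4). The function $\tau_*(x-1)^2/x-(x^2+2)/4-\ln x$ is non-positive on $(1,\infty)$ and vanishes at $d$, so its derivative also vanishes at $d$. This gives

$$\tau_*=\frac{d(d^2+2)}{2(d^2-1)},\qquad\ln d=\frac{(d^2+2)(d-3)}{4(d+1)}.\tag{4.1}$$

The right side of the second equation is non-positive on $(1,3]$ and has slope larger than $1/2$ on $(3,\infty)$. So the root is unique. The two sides are $1.5014$ and $1.5009$ at $4.488$, and $1.5016$ and $1.5022$ at $4.489$. Hence $4.488<d<4.489$. Put

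$$\delta=\gamma_*d,\qquad w=\gamma_*/d,\qquad p=\tfrac13+\delta.$$

Then $p(1-d^{-2})=\frac32\delta$, and

$$0.12839<\gamma_*<0.12842,\qquad0.5763<\delta<0.5764,\qquad0.02860<w<0.02862.\tag{4.2}$$

We use $u$ as the temperature variable, through $\beta=\sum_{j\ge0}u^j/(2j+1)$. The value $u=0.9$ corresponds to

$$\beta_0=\tfrac{\sqrt{10}}3\ln(3+\sqrt{10})=1.91681\ldots$$

The sequence $1/(2j+1)$ is log-convex, so by Kaluza's theorem [Ka] the series $1-1/\beta=\frac13u+\frac4{45}u^2+\cdots$ has non-negative coefficients. Evaluating its remainder at $u=0.9$, we find for $u\le0.9$

$$\tfrac13u\le1-1/\beta\le\tfrac13u+\tfrac4{45}u^2+0.146\,u^3\le\delta u.\tag{4.3}$$

### 4.2. Proof of Theorem 1 for $\beta\le\beta_0$

Let $0<u\le0.9$ and $s\le\gamma_*u$. In Proposition 3.2 we choose

$$\chi=1-\delta u,\qquad P=\beta^2up.$$

Then $y=s\chi/(\delta u)\le1/d$, so this choice is admissible. Also $\beta\chi\le1$ by (4.3). Put $v=s^2(1+k)/(\delta\beta u^2)$. The variable $\hat H=H/(\beta m^*)$ has second moment $p+v$ and squared mean $p(1-y^2)$. Therefore

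$$\Theta\equiv\mathbb E(2\hat H^2-\hat H^4)=\tfrac13+2p^2(1-y^2)^2-3(\delta+v)^2.\tag{4.4}$$

We insert Lemma 3.3 in (3.8), and use $1-(1+k)^{-2}\ge2k-3k^2$ and $\ln(1+k)\ge k-k^2/2$. Writing $c=c(\beta)$, we get

$$2F\ge L(s)\equiv c\,\Theta+\beta up\,(2k-3k^2)+\tfrac12k^2+s^2-s^2\ln(\delta u).\tag{4.5}$$

The heart of the proof is the following inequality. The two sides agree to order $u^2$, and this is what fixes $\gamma_*$.

**Lemma 4.1:** *For $0<u\le0.9$ we have $L(\gamma_*u)>\Sigma(\gamma_*u)$.*

**Proof:** Here $y=\chi/d$, $k=w\chi u$ and $v=w(1+k)/\beta$. We expand in powers of $u$ and show that no coefficient of the resulting lower bound is negative.

First we bound $\Theta$. Its limit as $u\downarrow0$ is $\frac13+\Theta_0$, where

$$\Theta_0=\tfrac92\delta^2-3(\delta+w)^2>0.3967.$$

By (4.3), $w-v\ge w(\frac13-w)u$. So the last term in (4.4) exceeds its limit by at least $6\delta(w-v)\ge0.030\,u$. The middle term exceeds its limit by at least

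$$4p^2d^{-2}(1-d^{-2})(1-\chi^2)=6pw(1-\chi^2)\ge0.179\,u-0.052\,u^2.$$

Thus

$$\Theta-\tfrac13\ge\Theta_0+0.209\,u-0.052\,u^2.\tag{4.6}$$

Next, put $b_j=j/(2j+1)$ for $j\ge1$ and $b_j=0$ otherwise. Then $d\beta=\sum_jb_ju^{j-1}du$. Since $c'(\beta)=u$, we have

$$c=u^2\sum_{j\ge0}c_ju^j,\qquad c_j=\frac{b_{j+1}}{j+2}.$$

Since $\omega'(\beta)=1-1/\beta$, integration of (4.3) gives

$$\omega(\beta)-\frac c3\le u^2\sum_{j\ge1}\frac{\frac4{45}b_j+0.146\,b_{j-1}}{j+2}\,u^j.\tag{4.7}$$

In (3.4) we use $s-\ln(1+s)\le s^2/2$ and $\ln(1+s)\le s$. In (4.5) we use $\beta\chi^2\le1$ and $\chi^2\ge1-2\delta u$. This yields

$$\begin{aligned}\frac{L-\Sigma}{u^2}\ge{}&\frac c{u^2}\Big(\Theta-\frac13\Big)-\frac{\omega(\beta)-c/3}{u^2}-(2\gamma_*+\gamma_*^2u)\frac{\beta-1}u+2pw\,\beta\chi\\&+\frac{w^2}2-\gamma_*^2\Big(\frac12+\ln d\Big)-(3pw^2+\delta w^2+\gamma_*^3)\,u.\end{aligned}$$

After inserting (4.6) and (4.7), the right side is a power series $\sum_ja_ju^j$. Its constant term is

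$$a_0=\frac{\Theta_0}6-\frac{2\gamma_*}3+2pw+\frac{w^2}2-\gamma_*^2\Big(\frac12+\ln d\Big)=\gamma_*^2\Big[\frac{d^2+2}4-2\tau_*\Big(1-\frac1d\Big)-\ln d\Big],$$

which vanishes by (4.1). For $j\ge1$, with $c_{-1}=0$, the bounds (4.2) give

$$\begin{aligned}a_j\ge{}&0.3967\,c_j+0.209\,c_{j-1}-0.052\,c_{j-2}-\frac{\frac4{45}b_j+0.146\,b_{j-1}}{j+2}\\&-\frac{0.2569}{2j+3}+\frac{0.0355}{2j+1}-\frac{0.0301}{2j-1}-0.0049\cdot1_{\{j=1\}}.\end{aligned}\tag{4.8}$$

We have $c_0,\dots,c_5=\frac16,\frac2{15},\frac3{28},\frac4{45},\frac5{66},\frac6{91}$. For $j=1,\dots,5$, the right side of (4.8) therefore exceeds

$$0.0032,\qquad0.0009,\qquad0.0018,\qquad0.0022,\qquad0.0023.$$

For $j\ge6$ we use $b_{j-1}\le b_j\le b_{j+1}$, $c_j\le c_{j-1}$ and $c_{j-2}\le\frac76c_{j-1}$. The first line of (4.8) is then at least $0.309\,c_j$, and the second is at least $-0.2571/(2j+3)$. Since $(2j+3)c_j=\frac{j+1}{j+2}\ge\frac78$, we get $a_j>0$. ◊

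Smaller loads are handled by monotonicity.

**Lemma 4.2:** *For $0<u\le0.9$ and $0<s\le\gamma_*u$ we have $L'(s)-\Sigma'(s)\le-\beta u/3$.*

**Proof:** Both $y$ and $v$ increase with $s$, and $\partial_sv\ge2s/(\delta\beta u^2)$. Comparing coefficients shows that $c\ge\beta u^2/6$. Hence $c\,\partial_s\Theta\le-6\delta c\,\partial_sv\le-2s$.

Also $\partial_sk=2y$ and $\beta uy\le s/\delta$. So

$$L'(s)\le s\Big[-2+\frac{4p}\delta+\frac2{d^2}+2-2\ln(\delta u)\Big]\le s\,[6.42-2\ln(\delta u)].$$

By (3.6), $\Sigma'(s)\ge2(\beta-1)+2s-2s\ln s$. Since $\ln(\delta u/s)\ge\ln d>1.5$, we obtain

$$L'-\Sigma'\le-2(\beta-1)+1.42\,s.$$

Finally $1.42\,s\le u/3$, and $\beta-1\ge\beta u/3$ by (4.3). ◊

The two lemmas and (4.5) give

$$2F>\Sigma(s)+\tfrac13\beta u\,(\gamma_*u-s).\tag{4.9}$$

Suppose that some $m\in\mathcal M$ had $q=m^2\le u/3$. By (4.3), $1/(1-q)\le\beta$, so (3.5) gives $\psi(q)\le\beta qu/9$. As $1/9<\gamma_*$, Proposition 3.1 and (3.3) yield

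$$2F\le\Sigma(s)+\beta q\,(u/9-s)\le\Sigma(s)+\tfrac13\beta u\,(\gamma_*u-s).$$

This contradicts (4.9). Hence $\mathcal M\subset(m^*/\sqrt3,m^*]$.

### 4.3. Proof of Theorem 1 for $\beta\ge\beta_0$

Now $u\ge0.9$ and $s\le s_0\equiv0.1285$. Suppose that some $m\in\mathcal M$ has $q=m^2\le1/3$.

The function $e(q)-s^2$ is convex in $q$ and increasing in $s$. At $s=s_0$ it is below $0.85$ both for $q=0$ and for $q=1/3$. Thus $e(q)\le0.9+s^2$. On the other hand, (3.7) and $c'(\beta)=u$ give

$$2F\ge c(\beta_0)+\beta_0s^2+(\beta-\beta_0)(0.9+s^2).$$

By Proposition 3.1, we reach a contradiction once we show that

$$U_{\beta_0}\Big(q,\frac1{1+s}\Big)-\beta_0s^2<c(\beta_0).\tag{4.10}$$

By (3.3) and (3.6), the left side is increasing in $s$, so we may take $s=s_0$. Then $\psi(q)\le q/6\le\beta_0s_0q$, and the left side is at most

$$\omega(\beta_0)+2(\beta_0-1)s_0+[s_0-\ln(1+s_0)]+s_0^2\ln(1+1/s_0)<0.2662+0.2357+0.0077+0.0359.$$

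This sum is less than $0.55$, whereas $c(\beta_0)=\ln10-0.9\beta_0>0.577$. This proves (4.10).

We have now proved the first assertion of Theorem 1 for all $\beta>1$. Since $\mathcal M$ is compact, (1.5) follows from (1.6). ◊◊

### 4.4. Proof of Theorem 2

Suppose the first assertion fails. Then there is a sequence of parameters with $s\to0$ and $\beta=1+ts$, where $t\le\tau$, together with non-zero elements $m\in\mathcal M$. Since $m\le m^*$, we have $t>0$.

Write $m^2=\frac32xs$. By (1.7) and $u\sim3ts$,

$$\tfrac65-o(1)\le x\le2\tau+o(1).$$

So $\chi=1-xs$ is admissible in Proposition 3.1. Expanding (3.1), we get

$$\frac{2F}{s^2}\le\frac32tx-\frac38x^2+\frac12\Big(t-\frac x2\Big)^2+\frac tx+1-\ln(xs)+o(1).\tag{4.11}$$

For a lower bound take $\chi=1/(1+s)$ in Proposition 3.2, so that $y=1$ and $k=s$. Put $b=\beta(1+s)^2$. Then $H$ is centred with variance $S=P+bs$, and we choose $P$ so that $S=(t+2)s$. The inequality $2\ln\cosh H\ge H^2-H^4/6$ gives

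$$2F\ge S\Big(1-\frac1b\Big)-\frac{S^2}2-s+\ln(1+s)-s^2\ln s=s^2\Big[\frac{(t+2)^2}2-\frac12-\ln s+o(1)\Big].\tag{4.12}$$

Comparing (4.11) with (4.12), and then using (1.4), we find

$$0\le t\,\frac{(x-1)^2}x-\frac{x^2+2}4-\ln x+o(1)\le(\tau-\tau_*)\frac{(x-1)^2}x+o(1).$$

This is impossible, because $x$ stays away from $1$. The second assertion follows from (1.6). ◊◊

### 4.5. Proof of Theorem 4

We use Stojnic's exponential form of the Gaussian comparison [St]. Let $g_0\in\mathbb R$, $g\in\mathbb R^N$ and $g'\in\mathbb R^M$ be independent and standard Gaussian. For unit vectors $v\in\mathbb R^M$ consider the processes

$$N^{-1/2}(\sigma,Gv)+g_0\qquad\text{and}\qquad N^{-1/2}(g,\sigma)+(g',v).$$

They have equal variances, and the first has the larger covariances. With $W=\max_\sigma\|G^t\sigma\|_2$, Slepian's lemma [LT] gives, for $t>0$,

$$e^{t^2N/2}\,\mathbb Ee^{tW}\le\big(2e^{t^2/2}\,\mathbb P[g_0\le t]\big)^N\,\mathbb Ee^{t\sqrt N\|g'\|_2}.$$

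Since $t\sqrt N\|g'\|_2\le t^2N+\frac14\|g'\|_2^2$, the last expectation is at most $e^{t^2N}2^{M/2}$. Take $t=0.16$, for which $\mathbb P[g_0\le t]<0.56356$. Jensen's inequality yields

$$\limsup_N\frac{\mathbb EW}N\le\frac{\ln(2\,\mathbb P[g_0\le t])}t+t+\frac{\alpha\ln2}{2t}\le0.90791+2.1661\,\alpha.$$

The square of the right side is convex in $\alpha$. It is smaller than $1+\alpha-1.7\cdot10^{-4}$ at $\alpha=0$ and at $\alpha=0.055$, hence also in between. As $W/N$ is concentrated,

$$2F^G(0)\le\beta\,(1+\alpha-1.7\cdot10^{-4}).$$

By (3.7), $2F\ge\beta(1+\alpha)-2\ln2$. So $F>f(0)$ when $\beta\ge10^4$, and the conclusion follows from (1.6). ◊◊

## 5. Applications to the Gibbs measures: Proof of Theorem 3

It remains to prove (1.6). We follow the reduction to finitely many Bernoulli patterns of [BD] and [A+], keeping track of the overlaps. The additional ingredient is the next lemma, proved in the appendix. The non-strict inequality is part of Theorem 1.4 of [A+], where strictness is also announced. We need a gap that does not depend on $n$.

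**Lemma 5.1:** *For all $n$ and $h\in\mathbb R^n$ we have $F^G(h)\le F^G(\|h\|_2)$. For all $R,\eta>0$ there is $\kappa>0$, independent of $n$, such that*

$$F^G(h)\le F^G(\|h\|_2)-\kappa\qquad\text{if }\ \|h\|_2\le R\ \text{ and }\ \|h\|_2^2-\|h\|_\infty^2\ge\eta.$$

Let $\nu$ be the centred Gaussian measure with covariance $(\beta N)^{-1}$ times the identity, and let $\widetilde{\mathcal Q}=\mathcal Q_{N,\beta}*\nu$. Writing $\xi_i=(\xi_i^\mu)_\mu$, we have

$$Z_{N,\beta}\,\widetilde{\mathcal Q}(dz)=\prod_i\cosh\beta(\xi_i,z)\,\nu(dz).$$

Since $\nu(\|z\|_\infty>\epsilon)\le2Me^{-\beta N\epsilon^2/2}$, it suffices to prove (1.6) for $\widetilde{\mathcal Q}$. The norm of $\xi/\sqrt N$ is almost surely bounded. So there is $R$ such that $\widetilde{\mathcal Q}(\|z\|_2>R)$ is exponentially small.

Fix $0<\rho\le\min(1,\epsilon/4)$. For $\|z\|_2\le R$ let $T=\{\mu:|z_\mu|>\rho\}$, and write $z=(x,v)$ with $x=(z_\mu)_{\mu\in T}$. Then $n=|T|\le R^2/\rho^2$, so only polynomially many sets $T$ occur. If $z\notin K_\epsilon$, then

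$$\|x\|_2^2-\|x\|_\infty^2\ge\epsilon^2/16\qquad\text{or}\qquad\operatorname{dist}(\|x\|_2,\mathcal M)\ge\epsilon/4.\tag{5.1}$$

By Lemma 5.1 in the first case, and by continuity of $f$ in the second, (5.1) implies

$$F^G(\beta x)-\tfrac\beta2\|x\|_2^2\le F-\kappa',\tag{5.2}$$

with $\kappa'>0$ independent of $\rho$ and $n$.

For fixed $T$ and $\|x\|_2\le R$, define

$$W_T(x)=\int_{\|v\|_2\le R,\ \|v\|_\infty\le\rho}\ \prod_i\cosh\beta(\xi_i,(x,v))\,\nu(dv).$$

**Lemma 5.2:** *There is $C=C(\beta,R)$ such that $\limsup_N\frac1N\mathbb E\ln W_T(x)\le F^G(\beta x)+C\rho$.*

**Proof:** We replace the entries $\xi_i^\mu$, $\mu\notin T$, by Gaussians, one row at a time. The dependence of $\ln W_T$ on these entries of row $i$ has the form

$$\varphi(t)=\ln\langle\cosh\beta(b+(t,v))\rangle.$$

Here $b=\sum_{\mu\in T}\xi_i^\mu x_\mu$, and $\langle\cdot\rangle$ is a probability measure on the domain of $v$ that does not depend on row $i$.

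The derivative $\partial_\mu^3\varphi$ is a third cumulant of $\pm\beta v_\mu$ under a tilted measure. Since $\cosh\ge1$,

$$|\partial_\mu^3\varphi(t)|\le8\beta^3\,\big\langle|v_\mu|^3\cosh\beta(b+(t,v))\big\rangle.$$

Average the hyperbolic cosine over $b$ and over the coordinates of $t$ other than $\mu$, each of them Bernoulli or Gaussian. The result is at most $e^{\beta^2R^2+\beta|t_\mu|}$. The first two moments of the two laws agree. So by Taylor's formula, replacing the whole row changes the mean by at most

$$C'\sum_\mu\mathbb E\langle|v_\mu|^3\rangle\le C'R^2\rho.$$

After all rows have been replaced, we drop the restrictions on $v$ and apply Theorem 2.1. ◊

As a function of $\xi$, $\ln W_T(x)$ is convex and Lipschitz with constant $\beta R\sqrt{2N}$. By Talagrand's inequality [T1], it exceeds its mean by $N\rho$ only with exponentially small probability. It is also Lipschitz in $x$ with constant $\beta N\sqrt n$. We take a union bound over $T$ and over a finite net of points $x$ satisfying (5.1). By (5.2), Lemma 5.2 and the Borel–Cantelli lemma, almost surely

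$$\limsup_N\frac1N\ln\Big[Z_{N,\beta}\,\widetilde{\mathcal Q}\big(K_\epsilon^c\cap\{\|z\|_2\le R\}\big)\Big]\le F-\kappa'+(C+2)\rho.$$

We choose $\rho$ small and use $\frac1N\ln Z_{N,\beta}\to F$. This gives the first part of (1.6).

Finally, consider the variables $\ln\big[Z_{N,\beta}\,\widetilde{\mathcal Q}(K_\epsilon^\mu\cap\{\|z\|_2\le R\})\big]$, $\mu\le M$. They have the same law, and they are convex in $\xi$ with Lipschitz constant $\beta R\sqrt N$. Hence, almost surely, they differ from one another by $o(N)$. The union of these $M$ sets has $\widetilde{\mathcal Q}$-mass tending to one, so each has mass $e^{-o(N)}$. This is the second part of (1.6). ◊◊

## Appendix: Proof of Lemma 5.1

We first restrict $r$ in (2.2). For $r\ge1$ let $\zeta$ be the point mass at $1-1/r$. Then $\phi_{a,\zeta}(0,x)\le|x|+\sqrt{2a}+a/r$ and $\mathcal E(\zeta)\le r/2$. For $\|h\|_2\le R$, the expression in (2.2) is therefore negative once $r$ exceeds a constant independent of $n$. As $F^G\ge0$, only $a\le a_0(R)$ matters. So it suffices to show that

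$$\mathbb E\,\phi_{a,\zeta}\Big(0,\sum_\nu h_\nu\xi_1^\nu\Big)\le\phi_{a,\zeta}(0,\|h\|_2),\tag{A.1}$$

with a gap that is uniform in $a\le a_0$ and $\zeta$ under the stated conditions on $h$.

By approximation we may assume that $\zeta$ has finite support. The Cole–Hopf recursion then shows that $\phi$ is even, convex and smooth in $x$, with bounded derivatives and $|\partial_x\phi|\le1$. Write $\zeta_t=\zeta([0,t])$. The function $\Psi=-\partial_x^3\phi$ vanishes at $x=0$ and satisfies

$$\partial_t\Psi+a\big(\partial_x^2\Psi+2\zeta_t\,\partial_x\phi\,\partial_x\Psi+6\zeta_t\,\partial_x^2\phi\,\Psi\big)=0,\qquad\Psi(1,x)=\frac{2\tanh x}{\cosh^2x}.$$

Let $X$ start at $x>0$ and solve $dX=2a\zeta_t\,\partial_x\phi(t,X)\,dt+\sqrt{2a}\,dB$. Since $\partial_x^2\phi\ge0$, the Feynman–Kac formula on the half-line gives

$$\Psi(0,x)\ge\mathbb E\big[\Psi(1,X_1)\,1_{\{\min_{[0,1]}X>0\}}\big].$$

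On the half-line the drift lies in $[0,2a]$. So on the event $\sup_{t\le1}|\sqrt{2a_0}B_t|\le x/2$, the process stays in $[x/2,\,3x/2+2a_0]$. Hence $\Psi(0,x)\ge\Psi_0(x)$ for a positive continuous function $\Psi_0$ on $(0,\infty)$ that depends only on $a_0$.

Now put $g(t)=\phi(0,\sqrt t)$. Then

$$g''(x^2)=-\frac1{4x^3}\int_0^xx'\,\Psi(0,x')\,dx'.$$

Thus $g$ is concave, and (A.1) follows from Jensen's inequality. Moreover $g''\le-C_1<0$ on $[\eta/2,\,R^2+\eta/2]$, uniformly in $a$ and $\zeta$.

The variable $V=(\sum_\nu h_\nu\xi_1^\nu)^2$ has mean $t_0=\|h\|_2^2\in[\eta,R^2]$ and variance

$$2\Big(\|h\|_2^4-\sum_\nu h_\nu^4\Big)\ge2\eta^2.$$

Its fourth moment is at most $105R^8$. By the Paley–Zygmund inequality, $\mathbb P[|V-t_0|\ge\eta]\ge C_2(R,\eta)>0$. On this event $g(V)$ lies at least $C_1\eta^2/8$ below the tangent of $g$ at $t_0$. The lemma follows with $\kappa=C_1C_2\eta^2/8$. ◊
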